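\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{A.}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ones}{\mathbf{1}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\gap}{\operatorname{gap}}

\title{Robust Failure of Joint Strategy Fictitious Play\\ in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint strategy fictitious play (JSFP) is the version of fictitious play (FP) designed for large multi-agent systems: each player takes the action with the highest cumulative payoff. Marden, Arslan and Shamma left open whether it converges in potential games with more than two players. We show that it fails robustly with three players. For every $\delta>0$ there is an open set of identical-interest games with payoffs in $[0,1]$ in which, from all but a $\delta$ fraction of initial profiles, JSFP earns at most $\delta$ in every later round and its empirical distributions have limiting Nash gap at least $1-\delta$. Moreover, these distributions can be made to follow FP in any prescribed two-player game, and in particular to cycle forever. The same technique shows that convergence of JSFP in identical-interest games is undecidable. We then show that asynchrony helps. JSFP reaches a pure equilibrium of every potential game if players move one at a time. Classical FP with randomly timed updates reaches a pure equilibrium in finite time in almost every potential game, for any number of players and from every initial profile.
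\end{abstract}

\section{Introduction}
Many problems of distributed control are posed as potential games \cite{MS-pot}, in which the incentives of all agents are aligned with one objective. A main reason for doing so is that simple learning rules should then lead to Nash equilibrium (NE). The model result is due to Monderer and Shapley \cite{MS-fp}: in a potential game, the empirical distributions generated by fictitious play (FP) \cite{Brown} approach the set of NE.

FP asks each player to track every opponent and to average her payoff over the product of their empirical distributions. This is rarely feasible in a large system. In \emph{joint strategy fictitious play} (JSFP) \cite{MAS}, a player only records the total payoff that each of her own actions would have earned so far, and takes an action with the largest total. Equivalently, she best responds to the joint empirical distribution of her opponents. In online learning this rule is called follow-the-leader.

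With two players JSFP coincides with FP. Marden, Arslan and Shamma \cite{MAS} left its convergence in potential games with more players unresolved. They proved convergence to pure NE, in games without payoff ties, after adding random inertia. JSFP is also one of the basic examples of the FP-type algorithms of Swenson, Kar, Xavier and Leslie \cite{SKXL}. Their robustness theorem relates the limit points of such an algorithm to the chain recurrent set of a differential inclusion, but it does not decide whether that set consists of equilibria.

Our main theoretical result (Theorem \ref{thm_main}) answers the question in the negative, with the smallest possible number of players. The failure holds on an open set of games, from almost all initial profiles in the sense of counting, and under every tie-breaking rule. Payoffs stay near their minimum, and the gain from deviating against the empirical distributions is nearly the whole payoff range. The theorem also shows that a potential does little to restrict the dynamics: given any matrix game, the empirical distributions of JSFP can be made to follow FP in that game, up to an arbitrarily small error.

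The proof makes the players execute a finite program by miscoordinating in every round. The idea that joint mistakes can drive FP around a prescribed cycle goes back to the merry-go-round game of Foster and Young \cite{FY}. The difficulty here is robustness. A perturbation of the game makes the cumulative payoffs drift apart linearly in time, which destroys any fixed cycle. Our program therefore measures and cancels the drift of every action that it uses, including the actions used for measuring. Simulation and undecidability results for a different process, replicator dynamics in general-sum games, were obtained in \cite{AFP1,AFP2}.

As a first application, we show that convergence of JSFP in three-player identical-interest games is undecidable (Theorem \ref{thm_undec}). When it does converge, no computable function of the game bounds the time taken. For comparison, classical FP always converges in these games, though it can take exponentially long \cite{PPSC}.

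Second, we examine the role of timing. In \cite{SKXL} asynchrony is a perturbation to be tolerated, and FP is shown to approach the set of NE when all players update at asymptotically equal rates. We find that asynchrony improves both algorithms. For JSFP this is a short consequence of the improvement principle of \cite{MonSela,Berger}. For classical FP, Monderer and Shapley conjectured convergence to a \emph{pure} NE in generic two-player potential games (see \cite{MS-fp} and the discussion in \cite{SMK-reg}). Convergence to pure NE is known for two players who alternate \cite{Berger}, in continuous time from almost every initial condition \cite{SMK-br}, and under inertia with fading memory \cite{SEKR}; see \cite{SP} for smoothed best responses. Theorem \ref{thm_async} proves it for discrete-time FP with exact best responses, any number of players and every initial profile, provided the timing of updates is random. The update rates need not be equal, and an arbitrarily small probability of skipping a round suffices.

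Section \ref{sec_prelim} fixes notation, and Section \ref{sec_prog} shows how to turn a program into a potential. Section \ref{sec_main} states and proves the main result, and Section \ref{sec_rps} gives a cycling example. Sections \ref{sec_undec} and \ref{sec_async} treat undecidability and asynchronous implementation. Section \ref{sec_conc} concludes.

\section{Preliminaries}\label{sec_prelim}
A finite game has players $i=1,\dots,N$, action sets $Y_i$, and utilities $u_i$ on $Y=\prod_i Y_i$. It is a \emph{potential game} if there is a function $\Phi:Y\to\R$ such that $u_i(y)-\Phi(y)$ does not depend on $y_i$, for each $i$. The learning rules below depend on the game only through $\Phi$, so we treat $\Phi$ as the common payoff. An open set of functions $\Phi$ thus describes both an open set of identical-interest games and an open set of potential games.

We write $\ones_B$ for the indicator vector of a set $B$, and $\ones_a$ when $B=\{a\}$. We extend $\Phi$ multilinearly to profiles $p=(p_1,\dots,p_N)$ of mixed strategies. The \emph{Nash gap} is
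\[
\gap(p):=\max_i\max_{a\in Y_i}\Phi(a,p_{-i})-\Phi(p).
\]
It is Lipschitz continuous and vanishes exactly at the NE. An unadorned norm is Euclidean.

\subsection{Repeated Play}
Let $y(n)\in Y$ be the profile played in round $n\ge1$, with $y(1)$ arbitrary. The empirical distribution of player $i$ is $q_i(n):=\frac1n\sum_{t\le n}\ones_{y_i(t)}$. In classical FP, $y_i(n+1)$ maximizes $\Phi(\cdot,q_{-i}(n))$. In a \emph{JSFP process},
\[
y_i(n+1)\in\arg\max_{a\in Y_i}S_i(n)(a),\qquad S_i(n):=\sum_{t=1}^n\Phi(\cdot,y_{-i}(t)).
\]
We call $S_i(n)$ the \emph{score vector}. Ties are broken arbitrarily unless we say otherwise.

\section{Programs and Their Potentials}\label{sec_prog}
This section develops the tool used in our constructions. There are three players throughout.

\begin{definition}
A \emph{program} on finite sets $Z_1,Z_2,Z_3$ is a finite set of \emph{states}, with the following data for each state $s$:
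\begin{itemize}
\item a nonempty \emph{box} $B(s)=B_1(s)\times B_2(s)\times B_3(s)\subseteq Z:=Z_1\times Z_2\times Z_3$, at most one side of which has more than one element;
\item an \emph{update} $c_i(s)\in[-\frac12,\frac12]^{Z_i}$ for each player $i$;
\item a \emph{successor} state $y^+$ for each $y\in B(s)$.
\end{itemize}
For $i\ne j$, a pair in $Z_i\times Z_j$ is \emph{used by $s$} if it lies in $B_i(s)\times B_j(s)$. It is \emph{unused} if no state uses it.
\end{definition}

We impose the following separation conditions.
\begin{assumption}\label{a_sep}
(i) No pair is used by two different states.\\
(ii) If $y,\tilde y\in B(s)$ and $y_i\neq\tilde y_i$, then $B_i(y^+)=B_i(\tilde y^+)$.\\
(iii) Let $y\in B(s)$ and $i\ne j$. If $a\in B_i(y^+)$ or $c_i(s)(a)\neq0$, then the pair $(a,y_j)$ is unused.
\end{assumption}

Under these conditions the changes in the three score vectors can be prescribed separately, although they come from a single payoff function.

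\begin{lemma}\label{lem_pot}
If a program satisfies A.~\ref{a_sep}, there is a function $\varphi:Z\to[-1,\frac32]$ such that, for every state $s$, every $y\in B(s)$ and every $i$,
\begin{equation}\label{eq_line}
\varphi(\cdot,y_{-i})=\ones_{B_i(y^+)}-\ones_{B_i(s)}+c_i(s).
\end{equation}
It equals $-1$ on every box, and it vanishes off the lines $Z_i\times\{y_{-i}\}$ that appear in \eqref{eq_line}.
\end{lemma}
\begin{proof}
By (i) and (ii), formula \eqref{eq_line} defines one function on the line $Z_i\times\{y_{-i}\}$ for each used pair $y_{-i}$. We check that these functions agree where lines cross. Suppose that $x\in Z$ lies on such a line in direction $i$, belonging to state $s$, and on such a line in direction $j\ne i$, belonging to state $\tilde s$. Let $k$ be the third player.

The pair $(x_i,x_k)$ is used by $\tilde s$. By (iii), the first and third terms of \eqref{eq_line} on the first line vanish at $x_i$. That line therefore assigns to $x$ the value $-1$ if $x\in B(s)$, and $0$ otherwise. The second line does the same with $\tilde s$ in place of $s$. If $x$ lies in either box, then $s=\tilde s$ by (i), so the two values agree.

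Set $\varphi=0$ off all these lines. A point of a box lies on three of them, so its value is $-1$. All other values lie in $[-\frac12,\frac32]$.
\end{proof}

To start the program, we add one action: let $Y_i:=Z_i\cup\{\star\}$. Given an initial state $s_0$, vectors $b_i\in[0,\frac12]^{Z_i}$ and a number $H\ge1$, define
\begin{equation}\label{eq_Phi0}
\Phi_0(y):=\begin{cases}
\varphi(y)&\text{if no player plays }\star,\\
-1&\text{if only player $i$ plays $\star$ and $y_{-i}$ is used},\\
H&\text{if only player $i$ plays $\star$ and $y_{-i}$ is unused},\\
H+\ones_{B_i(s_0)}(y_i)+b_i(y_i)&\text{if all players except $i$ play }\star,\\
-1&\text{if all players play }\star.
\end{cases}
\end{equation}
Call $y\in Z$ \emph{clean} if it agrees in at most one coordinate with each point at which $\varphi\ne0$.

\begin{lemma}\label{lem_run}
Let $\|\Phi-\Phi_0\|_\infty\le\epsilon<\frac12$, and consider a JSFP process for $\Phi$ with $y(1)$ clean. Put $s(3):=s_0$. Whenever $s(n+1)$ is defined, define the \emph{residual} $e_i(n)$ by
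\[
S_i(n)=H\ones_{Y_i}+\ones_{B_i(s(n+1))}+e_i(n).
\]
(a) We have $y(2)=(\star,\star,\star)$. The vector $e_i(2)$ is within $2\epsilon$ of $b_i$ on $Z_i$, and within $2\epsilon$ of $-1$ at $\star$.\\
(b) Suppose that $s=s(n+1)$ is defined and that
\begin{equation}\label{eq_margin}
\max_{Y_i}e_i(n)<1+\max_{B_i(s)}e_i(n),\qquad i=1,2,3.
\end{equation}
Then $y(n+1)\in B(s)$, and $y_i(n+1)$ maximizes $e_i(n)$ over $B_i(s)$. With $s(n+2):=y(n+1)^+$, the increment $e_i(n+1)-e_i(n)$ is within $\epsilon$ of $c_i(s)$ on $Z_i$, and within $\epsilon$ of $-1$ at $\star$.
\end{lemma}
\begin{proof}
Since $y(1)$ is clean, $\Phi_0(\cdot,y_{-i}(1))=H\ones_\star$. Part (a) now follows from the last two cases of \eqref{eq_Phi0}. In (b), condition \eqref{eq_margin} places every maximizer of $S_i(n)$ in $B_i(s)$. The increment is given by \eqref{eq_line} and the second case of \eqref{eq_Phi0}.
\end{proof}

Thus, while \eqref{eq_margin} holds, the residuals serve as the memory of the program. Updates write to this memory, and a box with several actions on one side reads from it.

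\section{Joint Strategy Fictitious Play in Potential Games}\label{sec_main}
If exact symmetry is allowed, it is easy to make JSFP miss the equilibria.

\begin{example}
Take three players with actions $0$ and $1$. Let $\Phi(0,0,0)=-1$, $\Phi(1,1,1)=-\sqrt2$, and $\Phi=0$ elsewhere. From $(0,0,0)$ the players act in unison forever, and the frequency $q$ of action $1$ in the limit solves $1-q=\sqrt2\,q$. A symmetric mixed NE would require $(1-q)^2=\sqrt2\,q^2$.
\end{example}

This example depends on the three score vectors being identical, so it says nothing about generic games. Our aim is a failure that survives all small perturbations of the payoffs.

\subsection{Perturbed FP Process}
Let $A$ be a finite set and let $G\in[0,1]^{A\times A}$. A sequence $a(1),a(2),\dots$ in $A$ is a \emph{$\delta$-perturbed FP process for $G$} if there are vectors $d(t)\in[-\delta,\delta]^A$ such that
\[
a(k+1)\in\arg\max\ \sum_{t=1}^k\big(G(\cdot,a(t))+d(t)\big),\qquad k\ge1.
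\]
Its empirical distribution is denoted by $p(k)$. For $\delta=0$ this is FP in the symmetric game $G$, with both players acting alike. The definition covers all finite games. Given utilities $u_j$, let $A$ be the set of action profiles and rescale $G(a,\tilde a)=\sum_ju_j(a_j,\tilde a_{-j})$ to $[0,1]$. The process with $\delta=0$ is then JSFP in the given game, which is classical FP if that game has two players.

\subsection{Main Theoretical Result: Robust Failure and Universality}
For a map $\pi_i:Y_i\to A$, let $\pi_iq_i$ denote the image of the distribution $q_i$.

\begin{theorem}\label{thm_main}
Let $G\in[0,1]^{A\times A}$, $a_0\in A$ and $\delta\in(0,1)$. There exist action sets $Y_1,Y_2,Y_3$, maps $\pi_i:Y_i\to A$, a nonempty open set $\mathcal U\subset(0,1)^Y$, and a set $Y^*\subset Y$ with $|Y^*|\ge(1-\delta)|Y|$, such that the following hold for every $\Phi\in\mathcal U$ and every JSFP process for $\Phi$ with $y(1)\in Y^*$.
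\begin{enumerate}
\item[(i)] $\Phi(y(n))\le\delta$ for all $n\ge2$.
\item[(ii)] $\liminf_{n\to\infty}\gap(q(n))\ge1-\delta$.
\item[(iii)] There are a $\delta$-perturbed FP process for $G$ with $a(1)=a_0$, and a nondecreasing map $n\mapsto k(n)$ onto the positive integers, such that
\[
\limsup_{n\to\infty}\|\pi_iq_i(n)-p(k(n))\|_1\le\delta,\qquad i=1,2,3.
\]
\end{enumerate}
\end{theorem}

By (ii), $q(n)$ stays bounded away from the set of NE. By \cite{MS-fp}, no such example exists with two players.

We first describe the program. Lemma \ref{lem_sep} shows that it satisfies A.~\ref{a_sep}, and Lemma \ref{lem_reg} shows that it keeps its own residuals under control. The theorem follows from these two lemmas.

\subsection{The Simulating Program}
Let $r:=|A|$. Put $H:=20/\delta$, and fix integers $D,M\ge10$ with
\begin{equation}\label{eq_DM}
\Big(1-\frac5M\Big)\frac{D}{D+6r+2}\ge1-\frac\delta2 .
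\end{equation}
We will then choose a large prime $m$, a small $\kappa>0$ and a much smaller $\epsilon>0$, in this order. Each player has the \emph{core actions} $A\times\Zm$. The first coordinate of a core action is its \emph{label} and the second is its \emph{position}. Player 1 also has one \emph{register} action $\hat a$ for each $a\in A$. These actions form the sets $Z_i$.

The states are copies of finitely many \emph{templates}, which are grouped into \emph{stages}. A template gives each player one or more \emph{slots}, which will be filled with actions. A slot for a core action carries a label. Unless stated otherwise, a template gives each player a single new core slot with label $a_0$, and has zero updates.

\smallskip\noindent\emph{Query stage.} It has one template. Player 1 has a slot for each register and one core slot. The \emph{outcome} $o$ is $a$ if she plays $\hat a$, and is $\emptyset$ if she plays the core action.

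\smallskip\noindent\emph{Answer stage.} It has one template for each outcome, and these templates share the slot of player 1. Her update is supported on the registers. There it equals $\kappa(G(\cdot,a)-2)$ if $o=a$, and the constant $\kappa M$ if $o=\emptyset$.

\smallskip\noindent\emph{Block $o$.} For each outcome $o$ there is a separate sequence of $6r+D$ stages. It begins with the following two stages for each player $i$ and each $a\in A$ in turn.
\begin{itemize}
\item A \emph{test stage} has one template, in which player $i$ has two slots, with labels $a_0$ and $a$.
\item A \emph{correction stage} has one template for each of her two choices, and these share the slot of player $i$. Her update is $-\kappa$ on the action that she chose in the test and $+\kappa$ on the other tested action.
\end{itemize}
The block ends with $D$ \emph{idle stages} of one template each. All their slots have label $o$, or label $a_0$ if $o=\emptyset$.

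\smallskip
Each slot belongs to one player and one stage. Number the slots $1,\dots,L$, and note that $L$ depends only on $r$ and $D$. Let $m>4^{L+1}$. \emph{Copy $x\in\Zm$} of a template is the state in which core slot $l$, with label $a$, holds the action $(a,x+4^l)$. The query and answer templates have only copy $0$. We assign position $4^l$ to the register in slot $l$.

The program starts with the query. It moves to the answer for the outcome $o$, runs through copies $x=0,1,\dots,m-1$ of block $o$, and returns to the query. We call one such pass an \emph{epoch}. It lasts $\ell:=2+m(6r+D)$ rounds, and it is \emph{null} if $o=\emptyset$. Finally, let $b_1:=\frac12\delta\kappa\ones_{\hat a_0}$ and $b_2=b_3=0$. We require $\kappa M\le\frac12$.

\begin{lemma}\label{lem_sep}
This program satisfies A.~\ref{a_sep}.
\end{lemma}
\begin{proof}
Take an action in slot $l$ of copy $x+\eta$, where $\eta\in\{0,1\}$, and an action in slot $l'\ne l$ of copy $x$. Their positions differ by $4^l-4^{l'}+\eta$. These integers are distinct for distinct triples $(l,l',\eta)$, and their absolute values are below $m/2$. Hence the difference of positions modulo $m$ determines $(l,l',\eta)$.

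A used pair therefore determines its two slots, and then its copy. Two slots of different players lie together in at most one template. This proves (i). Part (ii) holds because the answer templates, and the templates of each correction stage, share the slot of the player who has just chosen.

For (iii), let $s$ be a state of copy $x$. The action $a$ fills a slot of the next stage, in copy $x$ or $x+1$, or a slot of the preceding test or query, in copy $x$. In either case this slot and the slot of $y_j$ belong to different stages. The two slots of a used pair belong to the same stage, so $(a,y_j)$ is unused.
\end{proof}

Let $\Phi_0$ be given by \eqref{eq_Phi0}. Let $f_i(n)$ be the residual $e_i(n)$ minus its mean over the core actions.

\begin{lemma}\label{lem_reg}
There is a constant $C$, independent of $\kappa$ and $\epsilon$, with the following property. Let $\kappa$ be sufficiently small, let $4rm\ell\epsilon\le\kappa$, let $\|\Phi-\Phi_0\|_\infty\le\epsilon$, and let $y(1)$ be clean. Then \eqref{eq_margin} holds for every $n\ge2$. Moreover, at most $C$ consecutive epochs are null, and the upper density of the null epochs is at most $5/M$.
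\end{lemma}
\begin{proof}
We bound the residuals under the assumption that \eqref{eq_margin} has held in all earlier rounds, and then check that the bounds imply \eqref{eq_margin}. Implicit constants may depend on $r,D,M,m$. The updates do not change the mean over the core. By Lemma \ref{lem_run}, during an epoch each coordinate of $f_i$ changes by the updates and by a drift of at most $2\ell\epsilon\le\kappa/2$.

\emph{Core actions.} Fix a player $i$ and an epoch. Let $f$ be the restriction of $f_i$ to the core at the start of the epoch. The player is tested on $rm$ pairs, and each core action belongs to at most $r+1$ of them. Hence each core coordinate moves by at most $(r+2)\kappa$ during the epoch.

The tested pairs form a connected graph on the core. Indeed, since $m$ is prime, the tests with $a=a_0$ form a cycle through $\{a_0\}\times\Zm$, and each other $a$ matches $\{a\}\times\Zm$ with this cycle. As $f$ has mean zero, it follows that
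\[
\sum_{\text{tests }\{z,z'\}}|f(z)-f(z')|\ \ge\ \|f\|_\infty .
\]
If $z$ is chosen over $z'$, its residual is at least as large at the time of the test. Therefore $f(z)-f(z')\ge|f(z)-f(z')|-4(r+2)\kappa$. The total correction $u=\kappa\sum(\ones_{z'}-\ones_z)$ thus satisfies $\langle f,u\rangle\le-\kappa\|f\|_\infty+O(\kappa^2)$. The drift $d$ satisfies $2|\langle f,d\rangle|\le4rm\ell\epsilon\|f\|_\infty\le\kappa\|f\|_\infty$. At the end of the epoch,
\[
\|f+u+d\|^2\le\|f\|^2-\kappa\|f\|_\infty+O(\kappa^2).
\]
So $\|f\|$ decreases over an epoch whenever it exceeds a fixed multiple of $\kappa$, and it never changes by more than $O(\kappa)$ within an epoch. Initially it is $O(\kappa)$. Consequently there is a constant $C_0\geq1$ such that $|f_i|\le C_0\kappa$ on the core at all times.

\emph{Registers.} Let $\mu:=\max_af_1(\hat a)$ at the start of an epoch. Initially $|\mu|\le2\kappa$. If the epoch is null, then $\mu\le C_0\kappa$, and $\mu$ rises by an amount in $[(M-\frac12)\kappa,(M+\frac12)\kappa]$. Otherwise $\mu\ge-C_0\kappa$, and $\mu$ falls by an amount in $[\frac12\kappa,\frac52\kappa]$. Hence
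\[
-(C_0+3)\kappa\le\mu\le(C_0+M+1)\kappa
\]
at the start of every epoch, and the largest register value is $O(\kappa)$ in between. This bounds the number of consecutive null epochs. If $\nu_k$ of the first $k$ epochs are null, it also gives $(M-\frac12)\nu_k\le\frac52k+O(1)$, and the density bound follows.

\emph{Conclusion.} The value $f_i(\star)$ starts near $-1$ and decreases. Thus $\max_{Y_i}f_i=O(\kappa)$. Every side of every box contains a core action, at which $f_i\ge-C_0\kappa$. This gives \eqref{eq_margin} when $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $Y^*$ be the set of clean profiles, and let $\|\Phi-\Phi_0\|_\infty<\epsilon$. Such a $\Phi$ takes values in $(-2,H+2)$. Let $\mathcal U$ be the set of all the functions $(\Phi+2)/(H+4)$. This rescaling does not affect JSFP, so we work with $\Phi$. By Lemmas \ref{lem_run} and \ref{lem_reg}, the process follows the program forever.

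In this proof, implicit constants do not depend on $m$. There are $O(m)$ states. By \eqref{eq_line} there are $O(m)$ used pairs, and $O(m)$ points at which $\varphi\ne0$. Each player has at least $m$ actions, so the fraction of profiles that are not clean is $O(1/m)$. It is at most $\delta$ when $m$ is large.

(i) For $n\ge2$ we have $\Phi_0(y(n))=-1$. The rescaled payoff is at most $2/(H+4)\le\delta$.

(ii) An action is played at most $L$ times in an epoch, and $\ell\ge m$. Hence every action has upper frequency at most $L/m$, while $\star$ has frequency zero. The product of $q_2(n)$ and $q_3(n)$ therefore gives the used pairs a mass of $O(1/m)+o(1)$. By \eqref{eq_Phi0},
\[
\Phi(\star,q_{-1}(n))\ge H-(H+1)\,O(1/m)-\epsilon-o(1),\qquad \Phi(q(n))\le\tfrac32+\epsilon+o(1).
\]
After rescaling, the lower limit of the gap is at least $(H-\frac52)/(H+4)-O(1/m)$. This exceeds $1-\delta$ when $m$ is large.

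(iii) Let $a(1),a(2),\dots$ be the outcomes of the epochs that are not null. If $8\epsilon<\delta\kappa$, the choice of $b_1$ makes $a_0$ the outcome of the first epoch. At the query that produces $a(k+1)$, player 1 chooses a register with the largest residual. Up to a term common to all registers, their residuals equal
\[
\kappa\sum_{t\le k}G(\cdot,a(t))+b_1+(\text{the accumulated contribution of }\Phi-\Phi_0).
\]
The last term starts at no more than $2\epsilon$. It changes by at most $(C+1)\ell\epsilon$ from one non-null query to the next. We absorb $b_1/\kappa$ into $d(1)$. When $\epsilon/\kappa$ is small enough, $a(\cdot)$ is then a $\delta$-perturbed FP process for $G$.

Let $\pi_i$ send a core action to its label and every other action to $a_0$. Let $k(n)$ be the number of non-null epochs completed by round $n$, or $1$ if there are none. In an epoch with outcome $a$, every player plays label $a$ in the $mD$ idle rounds. For large $n$ we thus have, coordinatewise,
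\[
\pi_iq_i(n)\ \ge\ \frac{mD\,k(n)}{n}\,p(k(n)).
\]
By Lemma \ref{lem_reg} and \eqref{eq_DM}, the lower limit of the coefficient is at least $1-\delta/2$. Both $\pi_iq_i(n)$ and $p(k(n))$ are probability vectors, so (iii) follows.
\end{proof}

\section{Example: Rock--Paper--Scissors}\label{sec_rps}
Theorem \ref{thm_main} transfers the classical cycles of FP \cite{Shapley,GH} to identical-interest games. In particular, JSFP need not converge to anything.

\begin{cor}
For every $\delta>0$ there is a nonempty open set of three-player identical-interest games in which, from all but a $\delta$ fraction of initial profiles, JSFP satisfies (i) and (ii) of Theorem \ref{thm_main} and none of the sequences $q_1(n),q_2(n),q_3(n)$ converges.
\end{cor}
\begin{proof}
Let $A=\mathbb Z_3$, $G(a,a)=\frac23$, $G(a+1,a)=1$ and $G(a-1,a)=0$. We claim that there is $\rho>0$ such that, for every $\rho$-perturbed FP process for $G$, the set of limit points of $p(k)$ has $\ell_1$-diameter at least $\rho$. The corollary then follows from Theorem \ref{thm_main}, applied with a parameter smaller than both $\delta$ and $\rho/2$.

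In a $\rho$-perturbed process the leading action is played, and its perturbed score rises by at least $\frac23-\rho$. Hence $\max Gp(k)\ge\frac23-2\rho$ for all $k$. Suppose that the limit set has diameter less than $\rho$, and let $p$ be a limit point. Each action in the support of $p$ is played infinitely often, so it is a $3\rho$-best response to $p$.

If this happened for arbitrarily small $\rho$, a limit of such points would be a symmetric NE $p$ of $G$ with $p^\top Gp\ge\frac23$. But $p^\top Gp=\frac23-\frac13(p_0p_1+p_1p_2+p_2p_0)$, so $p$ would be pure. No pure strategy of $G$ is a best response to itself, which proves the claim.
\end{proof}

\section{Application: Undecidability of Convergence}\label{sec_undec}
A two-counter machine is a finite list of instructions, each of one of three kinds: increase a counter and jump; test a counter, decrease it if it is positive, and jump according to the result; halt. It is undecidable whether such a machine halts when started with zero counters \cite{Minsky}.

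\begin{theorem}\label{thm_undec}
Given a three-player identical-interest game with integer payoffs and an initial profile, it is undecidable whether JSFP satisfies $\gap(q(n))\to0$. This holds even for instances in which no tie ever occurs, and in which either play is eventually constant at a maximizer of $\Phi$ or $\liminf_n\gap(q(n))>0$.
\end{theorem}
\begin{proof}
We translate a machine into a program. Player 1 has two registers, one for each counter. Every other action in a box belongs to a single state, with one exception noted below. Each instruction begins with an idle state, that is, a state with a singleton box and zero updates. It continues as follows.
\begin{itemize}
\item An increase is one state, with update $-\frac12$ on the register.
\item A test is a state in which player 1 chooses between the register and an action of that state. It is followed by one of two answer states, which share the action of player 1. If she chose the register, there is no update. Otherwise the update is $+\frac12$ on the register.
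\item A halt leads to an idle state $h$, which alternates with a second idle state.
\end{itemize}
Every used pair contains an action of player 2 or 3, which identifies its state. This gives A.~\ref{a_sep}(i), and (ii) holds by the shared action. For (iii), note that a register forms used pairs only with actions of test states. Test states carry no update, and neither precede nor follow a test state. For the remaining pairs in (iii), the two actions belong to no common state.

Give each player one further action that appears in no box. These actions form a clean profile $y(1)$. Let $b_1=\frac14$ on the registers, and let the vectors $b_i$ vanish otherwise. Let $K$ be the number of profiles that lie in boxes, and put $H=4K^4$. Let $\Phi$ equal $\Phi_0$, except that the profile of $h$ has value $H+2$. By A.~\ref{a_sep}(i), this change affects no score before that profile is played. The function $4\Phi$ has integer values.

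Until $h$ is reached, Lemma \ref{lem_run} applies with $\epsilon=0$. By induction, a register whose counter has value $v$ has residual $\frac14-\frac v2$, and every other action in $Z_i$ has residual $0$. So \eqref{eq_margin} holds, there are no ties, and the register wins a test exactly when $v=0$. Thus JSFP runs the machine.

If the machine halts, the profile of $h$ is played. It is the unique maximizer of $\Phi$, so each player's lead only grows, and the profile is repeated forever.

Suppose that the machine does not halt. Among the first $n$ rounds, some two profiles $y,\tilde y$ are played in succession in a fraction at least $K^{-2}-o(1)$ of the rounds. The pair $(y_2,\tilde y_3)$ is unused, by A.~\ref{a_sep}(iii). Therefore $\Phi(\star,q_{-1}(n))\ge HK^{-4}-1-o(1)=3-o(1)$, whereas $\Phi(q(n))\le\frac32+o(1)$.
\end{proof}

In particular, no computable function of the game bounds the time at which play becomes constant in the convergent instances.

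\section{Application: Asynchronous Implementation}\label{sec_async}
The processes constructed above depend on players switching in the same round. We now show what is gained when they do not always do so. The number of players is arbitrary in this section.

\subsection{Asynchronous Repeated Play}
We use the model of \cite{SKXL}. In round $n$ a set $I(n)$ of players is \emph{active}, and the others repeat their previous actions. All players are active in round $1$. Let $N_i(n)$ be the number of active rounds of player $i$ up to round $n$, and let $q_i(n)$ now be the empirical distribution of her actions in those rounds.

\subsection{JSFP with Asynchronous Updates}
Let $S_i(1)=0$. A player who is active in round $n+1$ adds $\Phi(\cdot,y_{-i}(n))$ to her score vector and plays a maximizer, keeping her current action if it is one. The scores of the other players do not change. The next result adapts the improvement principle of \cite{MonSela,Berger}.

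\begin{prop}
Suppose that at most one player is active in each round after the first, and that every player is active infinitely often. Then, in every potential game, the profile changes fewer than $|Y|$ times and its final value is a pure NE.
\end{prop}
\begin{proof}
Before her scores are updated, the current action of a player maximizes them. If she then switches, the new action has gained strictly more than the old one, so $\Phi(y(n))$ strictly increases. After the last switch, any profitable deviation would eventually overtake the current action.
\end{proof}

\subsection{Classical FP with Asynchronous Updates}
Now let each player who is active in round $n+1$ choose a pure best response to $q_{-i}(n)$. Let $\F_n$ be the history up to round $n$. We assume the following.

\begin{assumption}\label{a_async}
There is $\lambda>0$ such that $\prob(I(n+1)=\{i\}\mid\F_n)\ge\lambda$ for all $i$ and $n$.
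\end{assumption}

This holds for independent Poisson clocks with arbitrary rates, where each tick is a round. It also holds if, in every round, each player is independently inactive with a fixed probability in $(0,1)$, however small.

An NE $q^*$ of a potential game is \emph{regular} if every pure best response to $q^*$ lies in its support, and the Hessian of $\Phi$ along the face spanned by that support is nonsingular. A game is regular if all its NE are regular. Almost every potential game, and almost every identical-interest game, is regular, and a regular game has finitely many NE \cite{SMK-reg}.

\begin{theorem}\label{thm_async}
In a regular potential game, let play follow asynchronous FP from any initial profile, and assume A.~\ref{a_async}. Then almost surely $y(n)$ is eventually constant and equal to a strict pure NE.
\end{theorem}

The proof uses an observation of \cite{SMK-br}: near a mixed NE, the potential varies quadratically with the distance, while its rate of increase is linear in the distance. In discrete time, simultaneous moves can cancel this increase, and we must show that they cannot do so forever.

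Fix an NE $q^*$ that is not pure. Let $T=\prod_iT_i$ be the tangent space of its face, let $\Pi$ be the orthogonal projection onto $T$, and let $\Hs:=\Pi\nabla^2\Phi(q^*)$. The restriction of $\Hs$ to $T$ is symmetric and invertible. Define $x(n)\in T$ by $\Hs x(n)=\Hs(q(n)-q^*)$, and put
\[
w_n:=1+n\|x(n)\|,\qquad V_n:=n^2\langle x(n),\Hs x(n)\rangle,\qquad X_n:=n\sum_{i\in I(n+1)}\|(\Hs x(n))_i\|.
\]
Given $R,\theta>0$, call round $n$ \emph{tame} if $N_i(n)\ge\lambda n/2$ for all $i$, $\|(\mathrm{Id}-\Pi)(q(n)-q^*)\|\le R/n$, and $w_n\le\theta n$. Lemma \ref{lem_tame} in the appendix collects the estimates that hold in tame rounds.

\begin{proof}[Proof of Theorem \ref{thm_async}]
\emph{Step 1: convergence to a single NE.} By L\'evy's extension of the Borel--Cantelli lemmas \cite{Williams}, almost surely $N_i(n)\ge\lambda n/2$ for all large $n$. By multilinearity, for some constant $C$,
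\[
\Phi(q(n+1))-\Phi(q(n))\ge\sum_{i\in I(n+1)}\Big(\frac{\max_a\Phi(a,q_{-i}(n))-\Phi(q(n))}{N_i(n+1)}-\frac{C}{N_i(n+1)^2}\Big).
\]
The sum over $n$ of the subtracted terms is bounded by a constant. Hence A.~\ref{a_async} gives $\E\sum_n\gap(q(n))/(n+1)<\infty$. Since $q(n)$ moves by $O(1/n)$ per round, $\gap(q(n))\to0$ almost surely. There are finitely many NE, so $q(n)$ converges to one of them. By regularity, eventually only actions in its support are played. If the limit is pure, it is strict and we are done.

It remains to exclude a given $q^*$ that is not pure. If $q(n)\to q^*$, then the $i$th component of $(\mathrm{Id}-\Pi)(q(n)-q^*)$, multiplied by $N_i(n)$, is eventually constant. So there is an integer $R$ such that, for every $\theta$, all large rounds are tame. We fix $R$, choose a small $\theta$ depending on $R$, and show that for each $n_0$ the event
\[
E:=\{\text{all rounds }n\ge n_0\text{ are tame}\}
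\]
has probability zero. Below, $c$ is the constant of Lemma \ref{lem_tame}. The constants $c,C,c_1,c_2,\bar w$ do not depend on $\theta$ once $\theta$ is small enough.

\emph{Step 2: three estimates.} Put $\Delta_n:=c(X_n-\E[X_n\mid\F_n])$. In a tame round, $|\Delta_n|\le Cw_n$ and $\E[X_n\mid\F_n]\ge\lambda c(w_n-1)$. By Lemma \ref{lem_tame}(b), there are $c_1>0$ and $\bar w$ such that
\begin{equation}\label{eq_drift}
V_{n+1}-V_n\ge2c_1w_n+\Delta_n\qquad\text{if $n$ is tame and }w_n\ge\bar w .
\end{equation}
We are free to decrease $c_1$.

For a starting round $\sigma\ge n_0$, let $W_n:=w_\sigma^2+\sum_{t=\sigma}^nw_t$. While the rounds remain tame, $w$ changes by at most $C$ per round, so $w_n^2\le CW_n$. Summing up to the first round that is not tame, we get
\begin{equation}\label{eq_var}
\sum_{t>n}\frac{w_t^2}{W_t^2}\le C\sum_{t>n}\frac{W_t-W_{t-1}}{W_t^{3/2}}\le\frac{2C}{\sqrt{W_n}}.
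\end{equation}
All martingales below are stopped at that round.

Finally, on $E$ it is impossible that
\begin{equation}\label{eq_escape}
V_{n+1}\ge c_1W_n\qquad\text{for all large }n.
\end{equation}
Indeed, $|V_{n+1}|\le Cw_{n+1}^2$ would then give $w_{n+1}\ge c_2\sqrt{W_n}$. It would follow that $\sqrt{W_n}\ge c_2n/3$ and $w_{n+1}\ge c_2^2n/3$ for large $n$. This contradicts tameness once $\theta<c_2^2/4$.

\emph{Step 3: on $E$, almost surely $w_n<\bar w$ infinitely often.} Take $\sigma=n_0$. By \eqref{eq_var}, the martingale $\sum_t\Delta_t/W_t$ converges. Kronecker's lemma gives $\sum_{t\le n}\Delta_t=o(W_n)$ on $E$. If $w_n\ge\bar w$ for all large $n$, summing \eqref{eq_drift} yields \eqref{eq_escape}, which is impossible.

\emph{Step 4: escape from each such round.} Let $\sigma\ge n_0$ and $w_\sigma<\bar w$, and let $K$ be a large constant. For $n=\sigma,\dots,\sigma+K-1$, designate one player as follows. If $w_n-1\ge c$, take a player who maximizes $\|(\Hs x(n))_i\|$. Otherwise take a player whose strategy in $q^*$ is not pure. With conditional probability at least $\lambda^K$, the designated player is the only active one in round $n+1$ for each of these $n$.

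Suppose that this happens and that the rounds are tame. In a round of the first kind, $X_n\ge c^2w_n/2$. A round of the second kind has $w_n\le2$ and, by Lemma \ref{lem_tame}(c), is followed by one of the first kind. There are no simultaneous moves, so Lemma \ref{lem_tame}(b) gives
\[
V_{\sigma+K}-V_\sigma\ge3c_1\sum_{t=\sigma}^{\sigma+K-1}w_t-C
\]
when $c_1$ and then $\theta$ are small enough. Since $|V_\sigma|\le C\bar w^2$, we obtain $V_{\sigma+K}\ge2c_1W_{\sigma+K-1}$ for large $K$.

We have $W_{\sigma+K-1}\ge K$. By \eqref{eq_var} and Doob's inequality, for large $K$ there is a further conditional probability at least $\frac12$ that $|\sum_{t=\sigma+K}^n\Delta_t/W_t|\le c_1/2$ for all $n$. Summation by parts then gives $|\sum_{t=\sigma+K}^n\Delta_t|\le c_1W_n$.

Suppose that $E$ also occurs. We show by induction that $V_{n+1}\ge c_1W_n$ for all $n\ge\sigma+K-1$. The inequality for $n-1$ gives $Cw_n^2\ge c_1K$, so $w_n\ge\bar w$ if $K$ is large. Hence \eqref{eq_drift} applies in rounds $\sigma+K,\dots,n$, and summing it gives $V_{n+1}\ge2c_1W_n-c_1W_n$. This is \eqref{eq_escape}, a contradiction.

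Therefore $\prob(E\mid\F_\sigma)\le1-\lambda^K/2$ whenever $w_\sigma<\bar w$. By L\'evy's zero--one law, $\prob(E\mid\F_n)\to1$ almost surely on $E$. Together with Step 3, this shows that $\prob(E)=0$.
\end{proof}

\section{Concluding Remarks}\label{sec_conc}
A potential function does not make JSFP converge. With three players, the algorithm can stay near the worst payoff forever on an open set of games, while following the learning dynamics of an arbitrary game. Some modification, such as the inertia of \cite{MAS} or asynchronous updating, is thus needed even in generic games. Random timing also strengthens classical FP, which then selects a pure equilibrium in finite time.

Our examples have very many actions, and the open sets are small. We have not determined the smallest game in which JSFP fails robustly, nor how often it fails in randomly drawn games.

\appendix
\section*{Appendix}
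\begin{lemma}\label{lem_tame}
There are $c\in(0,1)$ and $C,\theta_0>0$, depending only on the game, $\lambda$ and $R$, such that the following hold in every tame round $n$ when $\theta\le\theta_0$.\\
(a) $|V_n|\le Cw_n^2$, $\ X_n\le Cw_n$, $\ |w_{n+1}-w_n|\le C$, and $\ n\max_i\|(\Hs x(n))_i\|\ge c(w_n-1)$.\\
(b) $V_{n+1}-V_n\ge cX_n-C\,\ones\{|I(n+1)|\ge2\}-C\theta w_n$.\\
(c) If $I(n+1)=\{i\}$ and $q_i^*$ is not pure, then $(w_n-1)+(w_{n+1}-1)\ge2c$.
\end{lemma}
\begin{proof}
Write $x=x(n)$ and $w=w_n$. The vector $q(n)-q^*-x$ is a fixed linear function of $(\mathrm{Id}-\Pi)(q(n)-q^*)$. Hence $\|q(n)-q^*\|=O(w/n)=O(\theta)$. For small $\theta$, all pure best responses to $q(n)$ therefore lie in the support of $q^*$. Since $\Pi\nabla\Phi(q^*)=0$,
\[
\Pi\nabla\Phi(q(n))=\Hs x+O(w^2/n^2).
\]
For $i\in I(n+1)$ put $v_i:=(\ones_{y_i(n+1)}-q_i^*)/N_i(n+1)\in T_i$. The linear map that defines $x(n)$ is the identity on $T$, so
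\begin{equation}\label{eq_step}
x(n+1)-x=\sum_{i\in I(n+1)}v_i+O(w/n^2),\qquad \|v_i\|=O(1/n).
\end{equation}
Part (a) follows from the definitions, \eqref{eq_step}, and the invertibility of $\Hs$ on $T$.

The strategy $q_i^*$ lies in the relative interior of its face, and $y_i(n+1)$ is a best response. Thus, for some $c'>0$,
\[
\langle\nabla_i\Phi(q(n)),\ones_{y_i(n+1)}-q_i^*\rangle\ge c'\|(\Pi\nabla\Phi(q(n)))_i\|.
\]
As $\lambda n/2\le N_i(n+1)\le2n$, it follows that
\[
2n^2\langle\Hs x,v_i\rangle\ge c'n\|(\Hs x)_i\|-O(w^2/n).
\]
By multilinearity $\langle v_i,\Hs v_i\rangle=0$, while $n^2\langle v_i,\Hs v_j\rangle=O(1)$ for $i\ne j$. Now expand $V_{n+1}$ using \eqref{eq_step}. The error term in \eqref{eq_step}, and the change from $n^2$ to $(n+1)^2$, each contribute $O(w^2/n)=O(\theta w)$. This proves (b).

In case (c), $n\|v_i\|$ is bounded below by a positive constant. By \eqref{eq_step}, so is $n\|x(n+1)-x\|$ when $\theta$ is small. The triangle inequality gives (c) after $c$ is decreased.
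\end{proof}

\end{document}
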